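# Optimal compensation of non-uniform loss in time reversal mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dissipation degrades the pulse that a time reversal mirror reconstructs. A cheap remedy is to amplify the recorded signal exponentially, but this becomes less effective when the loss is non-uniform. Here, the best of all gain profiles is derived, together with its exact performance, in two large-system models. On a star graph with random loss, exponential amplification at any rate keeps the performance bounded away from 1. The optimal gain drives it to 1 as the recording time grows, for every loss distribution. For any network of chaotic cavities, the performance is computed exactly for an arbitrary gain, and neither one-bit time reversal nor clipping can beat the optimal gain. For a single cavity with shift-invariant post-processing, the best amplification rate and performance are found in closed form. That rate depends on the variance of the loss as well as on its mean.

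## I. Introduction

A time reversal (TR) mirror records the waves produced by a source and plays them backwards, so that they refocus into the original pulse. In a reverberant cavity a single transceiver suffices, for both elastic [1] and electromagnetic [2] waves. The long paths that make this possible also expose the waves to dissipation, which distorts the reconstruction.

The inverse filter [3] and iterative TR [4] reduce this distortion, at the price of a deconvolution or of repeated broadcasts. For instantaneous time mirrors, direction-dependent attenuation can be equalized by modulating the medium itself [5, 6]. The cheapest techniques process the recorded signal sample by sample and broadcast it once. They include exponential amplification [7, 8], one-bit TR [9], decay compensation [10, 11] and clipping [11].

The closest work to this paper is that of Taddese, Antonsen, Ott and Anlage [8]. They multiplied the recording by $e^{Ft/\tau}$, where $\tau$ is the amplitude decay time. In simulations of a star graph with random loss, the best factor was $F=2$, and the benefit declined as the loss became more inhomogeneous. The supporting theory [7] assumes uniform loss and complete capture of the waves. It does not say whether that decline is unavoidable, or which gain is best.

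In this paper both questions are answered analytically. On the star graph the decline is avoidable: with the same post-processing and performance measure as in Ref. [8], an explicit gain gives asymptotically perfect reconstruction for every loss distribution. For chaotic cavities with many transceivers, the optimum is found over all sample-by-sample techniques, linear or nonlinear.

Some ingredients have precedents. The sidelobes of unamplified TR have been related to the mean decay profile in models of uncorrelated echoes [12, 13]. The optimization step for the star graph is that of maximal-ratio combining [14]. The moments needed for a cavity with uniform loss and no gain are known from random matrix theory [15], and provide a check below.

Section II defines the problem. Section III solves it for the star graph, and Sec. IV for chaotic cavities. Sections V and VI discuss and summarize the results.

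## II. Theory

A brief pulse $a(t)$ is sent into a reciprocal system with impulse response $h(t)$. The response $b=h*a$, called the sona, is recorded for $0\le t\le T$. It is multiplied by a gain $g(t)$, time reversed and rebroadcast. The time reversed output is

$$\tilde c(t)=\int_0^T h(t'-t)\,g(t')\,b(t')\,dt'. \tag{1}$$

The focus is at $t=0$. The corrected reconstruction is $\hat c(t)=w(t)\tilde c(t)$, where $w(0)=1$. The output is recorded until a time $K>0$ after the focus, so $w(t)=0$ for $t<-K$.

The performance $\eta$ is the normalized correlation used in Ref. [8]. It is convenient to work with the distortion $D$ as well:

$$\eta=\frac{\int a\,\hat c\,dt}{\sqrt{\int a^2dt\int \hat c^{\,2}dt}},\qquad D=\frac1{\eta^2}-1. \tag{2}$$

The technique of Ref. [8] is the choice

$$g(t)=e^{Ft/\tau},\qquad w(t)=\begin{cases}e^{-Ft/\tau},&t>0,\\ 1,&-K\le t\le0.\end{cases} \tag{3}$$

The correction $w$ cannot be optimized freely, because a narrow gate would remove all temporal sidelobes trivially. We therefore optimize $g$ for a given $w$.

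Besides Eq. (3), we consider corrections that are a single exponential for all $t$, with $K\to\infty$. These are called *shift-invariant*, since moving the time origin only rescales them. They do not require knowledge of the focal time. The case $w=1$ describes the physical focus with no post-processing.

## III. Overcoming the Effect of Spatially Non-Uniform Loss: Star Graph

### A. Setup

As in Ref. [8], $N$ open-ended lines of unit admittance meet a driving line of admittance $N$. Line $i$ has length $L_i$, loss constant $\alpha_i\ge0$ and round-trip time $d_i=2L_i/c$, where $c$ is the wave speed.

The $\alpha_i$ are independent samples of any distribution with mean $1/(c\tau)$. The $d_i$ are drawn independently of them, and of each other, from a continuous density $\chi$ with compact support in $(0,\infty)$. Both $g$ and $w$ are real, bounded and piecewise continuous, and $w$ is continuous at $0$.

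Line $i$ has input admittance $\tanh[(j\omega/c+\alpha_i)L_i]$, where $j^2=-1$. With $\xi_i=e^{-j\omega d_i}$, the reflection coefficient is therefore

$$s=\frac{f}{1-f},\qquad f=\frac1N\sum_{i=1}^N\sum_{k\ge1}(-1)^{k-1}e^{-c\alpha_ikd_i}\,\xi_i^k. \tag{4}$$

We first let the pulse width tend to zero, so that echoes are resolved. We then let $N\to\infty$ at fixed $T$ and $K$. This is the under-coupled limit, which Ref. [8] approximates with $N=500$. Limits in $T$ or $K$ are always taken last.

Define

$$P(t)=\langle e^{-2c\alpha t}\rangle\sum_{k\ge1}\frac{\chi(t/k)}{k},\qquad Q(t)=\int_0^\infty w^2(t-t')P(t')\,dt'. \tag{5}$$

Up to normalization, $P$ is the mean power of the sona. The function $Q(t)$ is the corrected sidelobe energy caused by rebroadcasting unit energy from time $t$ of the recording.

### B. Results

**Result 1.** *If $\int_0^T gP\,dt\ne0$, then almost surely in the above limit*

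$$D=\frac{\int_0^T g^2PQ\,dt}{\big(\int_0^T gP\,dt\big)^2}. \tag{6}$$

*The optimal gain, unique up to a constant factor where $P>0$, and its distortion are*

$$g_*(t)=\frac1{Q(t)},\qquad \frac1{D_*}=\int_0^T\frac{P(t)}{Q(t)}\,dt. \tag{7}$$

*Derivation.* A monomial $\prod_i\xi_i^{m_i}$ of $s$ is an echo arriving at $t_m=\sum_i m_id_i$. Let $H$ be the part of $s$ with $t_m\le T+K$. Let $H_g$ be the part with $t_m\le T$, with each coefficient multiplied by $g(t_m)$. Both polynomials have degree at most some $n_0$ independent of $N$.

The $d_i$ are almost surely rationally independent. Each monomial of $H_g(\xi)H(1/\xi)$ thus gives a separate copy of the pulse in Eq. (1), and the constant term gives the focus. Hence $D$ is the $w^2$-weighted sum of the squared non-constant coefficients, divided by the squared constant term.

We first show that $s$ can be replaced by $f$. Let $\|\cdot\|$ be the root sum of squared coefficients, which is the $L^2$ norm on the torus $|\xi_i|=1$. A monomial of degree at most $2n_0$ splits into two factors in at most $2^{2n_0}$ ways. The Cauchy–Schwarz inequality then gives, for polynomials of degree at most $n_0$,

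$$\|A\bar B\|=\|AB\|\le2^{n_0}\|A\|\,\|B\|.$$

The parts of $H$ and $H_g$ that come from $f$ have norm $O(N^{-1/2})$. In $f^2+f^3+\cdots$, there are $O(N^l)$ relevant monomials involving $l$ lines, each with coefficient $O(N^{-\max(l,2)})$. These remainders have norm $O(N^{-1})$. Dropping them changes the product by $O(N^{-3/2})$ in norm, which is negligible beside the focal amplitude of order $N^{-1}$.

Three kinds of terms remain.

- The constant term is $N^{-2}\sum_{i,k}g(kd_i)e^{-2c\alpha_ikd_i}$, summed over $kd_i\le T$. By the law of large numbers it equals $N^{-1}[\int_0^T gP\,dt+o(1)]$.
- The terms $\xi_i^{k-k'}$ with $k\ne k'$ have total squared norm $O(N^{-3})$.
- The monomials $\xi_i^k\xi_{i'}^{-k'}$ with $i\ne i'$ are all distinct.

The weighted energy of the third kind is

$$N^{-4}\sum_{i\ne i'}\sum_{k,k'}g^2(kd_i)\,w^2(kd_i-k'd_{i'})\,e^{-2c\alpha_ikd_i-2c\alpha_{i'}k'd_{i'}}.$$

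By the strong law for U-statistics this equals $N^{-2}[\int_0^T g^2PQ\,dt+o(1)]$, which proves Eq. (6). Equation (7) follows from the inequality $(\int gP)^2\le\int g^2PQ\int P/Q$ and its equality case. ∎

Now let the round-trip times be short compared with $\tau$. They are at most $\tau/10$ in Ref. [8]. In this limit the sum in Eq. (5) is a Riemann sum for the constant $\langle1/d\rangle$, so we may take $P(t)=\langle e^{-2c\alpha t}\rangle$. Reference [8] uses a gamma distribution for $\alpha$, with coefficient of variation $R$. This gives

$$P(t)=\left(1+2R^2t/\tau\right)^{-1/R^2}. \tag{8}$$

**Result 2.** *(a) Keep the correction of Eq. (3) with $F=2$, and use the gain $g_*$. For every loss distribution,*

$$\eta^2\ge\frac{T}{T+K+\tau/2}. \tag{9}$$

*Thus $\eta\to1$ as $T\to\infty$. This limit also holds for an unlimited record, $K\to\infty$, whenever $\int_0^\infty P\,dt$ is finite.*

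*(b) For Eq. (8) with any $R>0$, exponential amplification as in Eq. (3) satisfies*

$$1/D\le6+2e\lceil2/R^2\rceil \tag{10}$$

*for all $F\ge0$, $T$ and $K$. For $F=2$ and fixed $K$, $\eta^2\to4\tau/(4K+5\tau)$ as $T\to\infty$.*

Since $F$ is arbitrary, Eq. (10) also covers any decay time fitted to the sona.

*Derivation of (a).* The function $P$ is non-increasing. Weighting by $e^{-2c\alpha t}$ can only lower the mean of $\alpha$, so $-P'/P\le2/\tau$. Hence $P(t-u)\le e^{2u/\tau}P(t)$, and

$$Q(t)=\int_t^{t+K}\!P\,dt'+\int_0^te^{-4u/\tau}P(t-u)\,du\le\left(K+\frac\tau2\right)P(t). \tag{11}$$

Equation (7) now gives Eq. (9).

For $K\to\infty$, put $S(t)=\int_t^\infty P\,dt'$. The bound on $P'/P$ gives $S\ge\tau P/2$, so $Q\le2S$. Therefore $1/D_*\ge\frac12\ln[S(0)/S(T)]$, which diverges with $T$.

*Derivation of (b).* Put $\beta=F/\tau$ and $G(t)=e^{\beta t}P(t)$. Keeping only $t'<t$ in $Q$ shows that the numerator of Eq. (6) is at least

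$$\iint_{0<t'<t<T}G(t)G(t')\,e^{-\beta(t-t')}\,dt'\,dt. \tag{12}$$

For $\beta=0$ this gives $1/D\le2$. For $\beta>0$, let $t_1=2/(R^2\beta)$. Partition $[0,\min(t_1,T)]$ into at most $\lceil2/R^2\rceil$ intervals $I$ of length at most $1/\beta$. Write $A_I=\int_IG\,dt$. The pairs $(t',t)$ lying in one such interval contribute at least $A_I^2/(2e)$ to Eq. (12).

If $T>t_1$, add the interval $I=[t_1,T]$. On it,

$$G'/G\ge\beta-\frac1{R^2t}\ge\frac\beta2,$$

so $J(t)=\int_{t_1}^tG\,dt'\le2G(t)/\beta$. Let $\tilde J(t)=\int_{t_1}^tG(t')e^{-\beta(t-t')}dt'$. Integration by parts gives

$$\tilde J=J-\beta\int_{t_1}^tJ(t')e^{-\beta(t-t')}dt'\ge J-2\tilde J.$$

This interval therefore contributes at least $\int_I GJ\,dt/3=A_I^2/6$.

Set $C_I=2e$ for the short intervals and $C_I=6$ for the last one. Equation (10) follows from $(\sum A_I)^2\le\sum C_I\sum A_I^2/C_I$.

Finally, take $F=2$. Equation (8) gives $P(t+u)/P(t)\to1$ as $t\to\infty$. Dominated convergence in Eq. (11) then gives $Q/P\to K+\tau/4$. By l'Hôpital's rule,

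$$\int_0^T gP\,dt\sim\frac\tau2G(T),\qquad \int_0^T g^2PQ\,dt\sim\frac\tau4\left(K+\frac\tau4\right)G(T)^2.$$

Thus $D\to K/\tau+1/4$, which is the stated limit. ∎

By Eqs. (6) and (11), the simpler gain $g=1/P$ already achieves Eq. (9). For the gamma distribution it is the power law $(1+2R^2t/\tau)^{1/R^2}$, which reduces to $e^{2t/\tau}$ as $R\to0$.

## IV. Overcoming the Effect of Spatially Non-Uniform Loss: Chaotic Cavities

On the large star graph, each significant echo samples the loss of only one line, and little energy is captured. We now allow the waves to mix between regions of different loss, and allow any degree of coupling to the mirror.

### A. Setup

We use the discrete-time model of chaotic scattering [16], for a network of $\nu$ cavities with $n$ channels each. One time step is one traversal of a cavity. The model has three ingredients.

- Propagation is described by $U=\mathrm{diag}(U_1,\dots,U_\nu)$. The $U_i$ are independent $n\times n$ matrices from the circular orthogonal ensemble.
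- Absorption and the connections between cavities are described by a real symmetric contraction $B$ whose $n\times n$ blocks are diagonal. Its entries are otherwise arbitrary, with a limiting joint distribution. The block of cavity 1 does not vanish in the limit.
- The mirror occupies $M=pn$ channels of cavity 1, with $0<p<1$. Its projector $\Pi$ satisfies $\Pi B=0$.

The impulse response is the symmetric matrix $h_t=\Pi U(BU)^{t-1}\Pi$ for $t\ge1$, and is zero otherwise. For complex envelopes, time reversal includes conjugation. Equation (1) at time $k$ becomes

$$E_k=\sum_{t=1}^Tg_t\,h_{t-k}^\dagger h_t.$$

Column $i$ of $E_k$ is the reconstruction of a pulse sent from transceiver $i$. The gains $g_t$ may be complex.

We take $n\to\infty$ at fixed $T$ and $K$, and write $\varphi=\lim\mathrm{tr}/(\nu n)$. Applying Eq. (2) to the $M$ experiments together gives

$$\eta^2=\frac{|\varphi(E_0)|^2}{\varphi(\Pi)\sum_kw_k^2\,\varphi(E_k^\dagger E_k)}. \tag{13}$$

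Cross-talk between transceivers thus counts as distortion.

### B. Results for an arbitrary network

Let $\mathbb EA$ be the block diagonal matrix that equals the scalar $\lim\mathrm{tr}A_{ii}/n$ on cavity $i$. The mean energy densities $\rho_t$ and the analogue of $Q$ are

$$\rho_1=\mathbb E\Pi,\qquad\rho_{t+1}=\mathbb E(B\rho_tB),\qquad Q_t=\sum_{k<t}w_k^2\rho_{t-k}.$$

Let $P_t>0$ be the value of $\rho_t$ on cavity 1. For a given gain, define

$$x_T=0,\qquad x_{t-1}=\mathbb E(g_t\Pi+Bx_tB),\qquad\Delta_t=g_t\Pi+Bx_tB-x_{t-1}. \tag{14}$$

By construction $\mathbb E\Delta_t=0$. None of these quantities depends on $U$.

**Result 3.** *For every gain with $\sum_tg_tP_t\ne0$ and every correction, the distortion converges in probability to*

$$D=\frac{\sum_{t=1}^T\varphi(\Delta_t^\dagger Q_t\Delta_t\rho_t)}{\varphi(\Pi)\,\big|\sum_tg_tP_t\big|^2}\equiv\frac{g^\dagger Wg}{|P^{\mathsf T}g|^2}. \tag{15}$$

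*The $T\times T$ matrix $W$ is positive definite. The optimal gain is $g_*=W^{-1}P$, and $1/D_*=P^{\mathsf T}W^{-1}P$.*

*Derivation.* We use one published theorem. Bounded families of matrices with limiting distributions become asymptotically free when they are conjugated by independent Haar orthogonal matrices [17]. Freeness means that an alternating product of traceless elements from different families has zero limiting normalized trace.

Each $U_i$ is invariant in law under orthogonal conjugation, and $\mathrm{tr}\,U_i^k/n\to0$ for $k\ne0$. The $U_i$ are thus asymptotically free from each other and from the blocks of $B$ and $\Pi$.

Let $A$ be built from $B$, $\Pi$ and block-scalar matrices, and call $A^{(s)}=U^{-s}AU^s$ its copy at time $s$. We claim that

$$\mathbb E\big(A_1^{(s_1)}\cdots A_l^{(s_l)}\big)=0 \tag{16}$$

whenever all $\mathbb EA_i=0$ and neighbouring times differ.

To see this, expand a diagonal block of the product. Blocks of consecutive $A_i$ are separated by nonzero powers of a cavity matrix. A diagonal block of $A_i$ is traceless. An off-diagonal block is a traceless part plus a constant, and the constant only brings together powers of two different cavity matrices. Every term is therefore an alternating product of traceless free elements, which proves Eq. (16).

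Equation (16) says that the copies are free over the block-scalar matrices [18]. Let $A$ and $C$ be built from copies at times before $t$. Let $B$ and $\Delta$ stand for copies at time $t$, with $\mathbb E\Delta=0$. Splitting each factor into its average and a centred remainder gives the standard rules

$$\begin{gathered}\varphi(\Delta A)=0,\qquad\mathbb E(BAB)=\mathbb E\big(B(\mathbb EA)B\big),\\ \varphi(\Delta^\dagger C\Delta A)=\varphi\big(\Delta^\dagger(\mathbb EC)\Delta(\mathbb EA)\big).\end{gathered} \tag{17}$$

For $k<t$, put $G_{t,k}=B^{(t-1)}\cdots B^{(k+1)}\Pi^{(k)}$. Then $h_{t-k}=U^t\Pi^{(t)}G_{t,k}U^{-k}$, so

$$U^{-k}E_k=\sum_{t>\max(k,0)}G_{t,k}^\dagger\,g_t\Pi^{(t)}\,G_{t,0}.$$

The matrices $x_t$ commute with $U$ and $\Pi$, so Eq. (14) gives

$$g_t\Pi^{(t)}=\Delta_t^{(t)}+x_{t-1}-B^{(t)}x_tB^{(t)}.$$

Since $B^{(t)}G_{t,k}=G_{t+1,k}$, the terms containing $x$ telescope. The upper boundary term vanishes because $x_T=0$. The lower one vanishes for $k\ne0$ because $\Pi B=0$. Hence

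$$U^{-k}E_k=\delta_{k0}\,x_0\Pi+\sum_{t>\max(k,0)}G_{t,k}^\dagger\Delta_t^{(t)}G_{t,0}. \tag{18}$$

By the first rule in Eq. (17), the terms of Eq. (18) are mutually orthogonal, and only the first has a trace. By the second rule, $\mathbb E(G_{t,k}G_{t,k}^\dagger)=\rho_{t-k}$. In particular,

$$\varphi(E_0)=\varphi(x_0\Pi)=\varphi(\Pi)\sum_tg_tP_t.$$

By the third rule, term $t$ of Eq. (18) has squared norm $\varphi(\Delta_t^\dagger\rho_{t-k}\Delta_t\rho_t)$. Summing over $k$ with weights $w_k^2$ proves Eq. (15).

Each $\Delta_t$ is linear in $g$, and each term in the numerator is non-negative. At the last time with $g_t\ne0$ we have $\Delta_t=g_t(\Pi-\mathbb E\Pi)$, and that term is strictly positive. So $W$ is positive definite, and the Cauchy–Schwarz inequality gives the optimum. ∎

Nonlinear processing cannot improve on this optimum. Suppose each transceiver replaces its sample $b$ at time $t$ by $M^{-1/2}\Phi_t(M^{1/2}b)$, where $\Phi_t$ is bounded and continuous almost everywhere. This includes one-bit TR and clipping, combined with any time-dependent gain. The traces in Eq. (13) are now averaged over the ensemble.

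**Result 4.** *Let $X$ be a circular Gaussian variable of variance $P_t$, and put $g_t=\langle\bar X\Phi_t(X)\rangle/P_t$. If the focal amplitude $\sum_tg_tP_t$ is nonzero, the upper limit of $\eta$ for the nonlinear processor is at most the performance of the linear gain $g$.*

*Derivation.* The argument adapts Bussgang's decomposition [19]. Let $V$ be a unitary matrix acting on the mirror channels. The map $U\to VUV^{\mathsf T}$ preserves the ensemble and sends $h_t$ to $Vh_tV^{\mathsf T}$. Let $Z$ be any fixed linear combination of matrices $h_{t_1}$ and $h_{t_1}h_{t_2}^\dagger h_{t_3}$. It has bounded norm and transforms in the same way.

For $i\ne i'$, the pair of entries $(Z_{ii'},(h_t)_{ii'})$ is thus distributed as $(e^{\mathsf T}Ze',e^{\mathsf T}h_te')$, where $(e,e')$ is an independent random orthonormal pair. Given $e'$, the vector $e$ is uniform on a sphere of growing dimension. Moreover, $e'^\dagger Ae'-\mathrm{tr}A/M\to0$ and $e'^{\mathsf T}Ae'\to0$ in probability for bounded $A$. After scaling by $\sqrt M$, the pair therefore converges to circular Gaussian variables $(X',X)$ whose covariances are the normalized traces.

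Since $X'$ is a multiple of $X$ plus an independent centred variable, $\langle\bar X'\Phi_t(X)\rangle=g_t\langle\bar X'X\rangle$. The averages converge because $\Phi_t$ is bounded and the scaled entries have bounded second moments. Diagonal entries contribute only $O(M^{-1/2})$ to a normalized trace. The matrix $\tilde h_t$ of processed samples therefore satisfies

$$\big\langle\mathrm{tr}\,Z^\dagger(\tilde h_t-g_th_t)\big\rangle/M\to0.$$

Let $\tilde E_k=\sum_th_{t-k}^\dagger\tilde h_t$ be the nonlinear reconstruction. The choice $Z=h_t$ shows that $\tilde E$ and $E$ have the same limiting focal amplitude. The choice $Z=\sum_kw_k^2h_{t-k}E_k$, summed over $t$, shows that $\tilde E-E$ is asymptotically orthogonal to $E$ in the norm that appears in Eq. (13). The nonlinearity can therefore only increase the denominator. ∎

### C. Results for a single cavity

Let $\nu=1$ and $q=1-p$. The $qn$ wall channels have reflection amplitudes $r_i$. Define

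$$m=\langle r^2\rangle=e^{-2/\tau},\qquad v=\frac{\langle r^4\rangle}{\langle r^2\rangle^2}-1.$$

Here $\tau$ is the dissipative decay time, and $v$ measures the non-uniformity of the loss.

In this case $P_t=p(qm)^{t-1}$ and $x_{t-1}=pg_t+qmx_t$. The variance of the diagonal matrix $g_t\Pi+x_tB^2$ is

$$\varphi(\Delta_t^\dagger\Delta_t)=pq\,|g_t-mx_t|^2+qvm^2|x_t|^2.$$

Put $z_t=m^tx_t/x_0$, so that $z_0=1$ and $z_T=0$. Equation (15) becomes

$$D=\sum_{t=1}^T\Omega_t\left(|z_{t-1}-z_t|^2+pv|z_t|^2\right),\qquad\Omega_t=\frac qp\left(\frac qm\right)^{t-1}Q_t. \tag{19}$$

Every such sequence $z$ arises from a gain, namely $g_t\propto m^{-t}(z_{t-1}-qz_t)$.

Equation (19) is the power dissipated in a resistor ladder with node voltages $z_t$. Minimizing over one node at a time, starting from the far end, gives the optimum for any $T$ and any correction:

$$\begin{gathered}Y_{T-1}=\Omega_T,\qquad\frac1{Y_{t-1}}=\frac1{\Omega_t}+\frac1{pv\Omega_t+Y_t},\\ D_*=Y_0,\qquad z_t=\left(1-Y_{t-1}/\Omega_t\right)z_{t-1}.\end{gathered} \tag{20}$$

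For shift-invariant corrections the optimum has a closed form.

**Result 5.** *Let $v>0$. For every recording time, every gain and every shift-invariant correction $w_k=\theta^k$,*

$$\eta^2\le\frac{p+v}{p+(2-p)v}. \tag{21}$$

*The bound is attained as $T\to\infty$ by $\theta^2=\langle r^4\rangle/\langle r^2\rangle$ and*

$$g_t=\left(\frac{\langle r^2\rangle}{\langle r^4\rangle}\right)^t=e^{F_*t/\tau},\qquad F_*=2-\tau\ln(1+v). \tag{22}$$

*In the same limit, the distortion for $F=2$, with its best shift-invariant correction, is larger by the factor $1+v/p$.*

*Derivation.* Put $\lambda=q\theta^2/m$. The sum $Q_t$ converges only if $\lambda>q^2$, and otherwise $\eta=0$. When it converges, $\Omega_t=q\lambda^{t-1}/(1-q^2/\lambda)$.

Let $y$ be the unique root in $(0,1)$ of

$$\frac y{1-y}=pv+\lambda y. \tag{23}$$

Completing the square in $z_t$ gives

$$|z_{t-1}-z_t|^2+pv|z_t|^2\ge y|z_{t-1}|^2-\lambda y|z_t|^2.$$

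After multiplication by $\lambda^{t-1}$ the right side telescopes, so

$$D\ge D_\theta\equiv\frac{qy}{1-q^2/\lambda}. \tag{24}$$

To see that Eq. (24) is sharp, put $\mu=1-y$ and take $g_t=(\mu/m)^t$. Then

$$z_t=\mu^t\,\frac{1-(q\mu)^{T-t}}{1-(q\mu)^T}. \tag{25}$$

Thus $0\le z_t\le\mu^t$, and $z_t\to\mu^t$ as $T\to\infty$. Equation (23) implies $y(1-\lambda\mu^2)=y^2+pv\mu^2$, so $\lambda\mu^2<1$. Dominated convergence in Eq. (19) then gives $D\to D_\theta$.

It remains to optimize $\theta$. Let $u$ be the common value of the two sides of Eq. (23). Then

$$\frac q{D_\theta}=1+\frac1u-\frac{q^2}{u-pv}\le1+\frac pv.$$

The last step is the Cauchy–Schwarz inequality in the form

$$\frac{(p+q)^2}{u}\le\frac{p^2}{pv}+\frac{q^2}{u-pv}.$$

Hence $D\ge qv/(p+v)$, which is Eq. (21). Equality holds at $u=v$, where $\mu=1/(1+v)$ and $\theta^2=m(1+v)$. This gives Eq. (22).

The choice $F=2$ is Eq. (25) with $\mu=1$. As $T\to\infty$, the distortion diverges if $\lambda\ge1$. Otherwise

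$$D\to\frac{qpv}{(1-q^2/\lambda)(1-\lambda)}.$$

This is smallest at $\lambda=q$, where it equals $qv/p$. ∎

The derivation also solves the problem for each fixed $\theta$, including the physical focus $\theta=1$. The least distortion is $D_\theta$, and it is approached with $F=2+\tau\ln(1-y)<2$.

As a check, take $g=w=1$ and $T\to\infty$. Then $z_t=m^t$, and

$$D=q\,\frac{(1-m)^2+pvm^2}{(1-qm)^2}. \tag{26}$$

Here $1+D=\langle\sigma^2\rangle/\langle\sigma\rangle^2$, where $\sigma$ denotes the reflection eigenvalues. Set $v=0$ and $1-m=\gamma p$, and let $p\to0$. Then $\langle\sigma\rangle=1/(1+\gamma)$, and Eq. (26) gives

$$\frac{\langle1-\sigma\rangle^2}{\langle(1-\sigma)^2\rangle}=\frac{(1+\gamma)^2}{\gamma^2+2\gamma+2}.$$

This agrees with the known result for a uniformly absorbing cavity [15].

## V. Discussion

Non-uniform loss defeats the usual amplification in a different way in each model. On the star graph, late echoes come mostly from the least lossy lines. The decay slows down, so no single exponential can track it, but the gain in Eq. (7) can.

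In a well-mixed cavity the decay stays exponential, but paths of equal length are attenuated by different amounts. Restoring the mean energy then over-amplifies the survivors. Suppose the walls have power reflectivity $r_0^2$, apart from a perfectly absorbing patch. Equation (22) gives $g_t=r_0^{-2t}$, which compensates the walls fully and the patch not at all.

For example, take $p=0.1$, $r_0^2=0.5$, and a patch covering one tenth of the wall channels. The formulas of Sec. IV C give the following values for long recordings.

| Processing | $\eta$ |
|---|---|
| None | 0.75 |
| $F=2$, best shift-invariant correction | 0.71 |
| Eq. (22) | 0.82 |

The choice of correction matters. On the star graph, a shift-invariant correction $w=e^{-\beta t}$ turns Eq. (7) into

$$\frac1{D_*}=\frac{\int_0^TPe^{2\beta t}dt}{\int_0^\infty Pe^{2\beta t}dt}\le1.$$

Hence $\eta\le1/\sqrt2$, in agreement with the limit $p\to0$ of Eq. (21). Unamplified TR reaches this value for long recordings, for any loss distribution with finite sona energy. This is consistent with the insensitivity to $R$ that Ref. [8] reports at $F=0$. In the under-coupled limit, higher values rely on a correction tied to the focal time, such as Eq. (3). For the same reason, Result 5 does not contradict the optimum $F=2$ that Ref. [8] observed with that correction.

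The results are exact in the stated limits. They omit noise and finite-size corrections, and they have not been tested here by simulation or experiment. Optimality is established among gains on the star graph, and among sample-by-sample processors in the cavity networks. The inverse filter and iterative TR lie outside these classes and can do better at greater cost.

## VI. Conclusion

The best time-dependent gain for a TR mirror with non-uniform loss can be computed from ensemble-level properties of the system, and it is as cheap to apply as an exponential. On the star graph it gives $\eta\to1$ for every loss distribution, whereas exponential amplification stays bounded away from 1 for every non-uniform gamma distribution. In networks of chaotic cavities it is at least as good as any sample-by-sample nonlinear technique. In a single cavity with shift-invariant correction, the optimal factor is $F_*=2-\tau\ln(1+v)$, and Eq. (21) is the exact limit on what amplification can achieve.
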